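# Neuwirth surfaces and closed 3-braids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Neuwirth conjecture for all knots which are closed 3-braids. The surfaces come from a construction which applies to knots obtained by inserting full twists in an alternating diagram. A second construction proves the conjecture for every Berge knot of sufficiently large volume.

## 1. Introduction

A torus knot lies on a torus, and the part of that torus outside the knot is essential. Neuwirth [N] conjectured in 1963 that every non-trivial knot in $S^3$ lies in this way on some closed surface.

Let $K$ be a knot with exterior $E(K)$. A *Neuwirth surface* for $K$ is a connected, orientable, incompressible and $\partial$-incompressible surface in $E(K)$ whose boundary consists of two curves of integral slope. Joining these curves across $K$ gives a closed surface on which $K$ is non-separating. The conjecture says that every non-trivial knot has a Neuwirth surface.

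Culler and Shalen [CS] found a separating essential surface in every non-trivial knot exterior, but with no control on its boundary. The conjecture is known for torus and cable knots, alternating knots [A], knots with an adequate homogeneous state other than the Seifert state [O], Montesinos knots, and the further classes treated in [OR]. In nearly all these cases the surface is the double of a non-orientable spanning surface. Dunfield [D] showed that such a spanning surface need not exist. See [K] for a recent discussion.

We do not settle the conjecture in general. We prove it for all closed 3-braids (Section 3), a class whose closed incompressible surfaces were studied in [LP]. The main step is a construction for knots obtained from an alternating diagram by two or more full twists on three or more strands, which also applies to satellites with such alternating patterns (Section 2). We then treat the knots lying in a fiber of the trefoil or the figure-eight knot, apart from some explicit families of bounded volume which our argument does not reach. It follows that every Berge knot of sufficiently large volume satisfies the conjecture (Section 4).

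Our constructions resemble that of Eudave-Muñoz and Ramírez-Losada [ER]. They build meridional surfaces for $(1,1)$-knots by stacking saddles in product regions, and close them up with annuli which wind at least twice around a solid torus. Incompressibility is then checked one piece at a time. We use similar closing annuli in Section 2 and a stack of saddles in Section 4, now for surfaces which contain the knot. The surfaces of Section 4 are capped-off versions of those of Floyd–Hatcher [FH] and Culler–Jaco–Rubinstein [CJR]. Baker [B2] used such surfaces to study closed surfaces in the complements of the same knots.

We write $\eta(\cdot)$ for a regular neighborhood. We use the standard fact that a connected, orientable, incompressible surface of negative Euler characteristic in a knot exterior is $\partial$-incompressible.

## 2. Construction for twisted alternating knots

**2.1** Let $C$ be a round circle in $S^3$ which meets the projection sphere $S^2$ orthogonally in two points $P,Q$. Let $V=S^3-\operatorname{int}\eta(C)$, and let $m\subset\partial V$ be a meridian of $C$. Let $K_0\subset V$ be a knot with an alternating diagram $\Gamma$ in the annulus $S^2\cap V$. Re-embed $V$ in $S^3$. Denote by $K$ the image of $K_0$, and by $V'$ the closure of the new complement of $V$.

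**2.1.1** We assume the following, where all curves are transverse to $\Gamma$ and miss its crossings.

1. A disk in $S^2-\{P,Q\}$ whose boundary meets $\Gamma$ in two points contains no crossing.
2. Every arc in $S^2$ from $P$ to $Q$ meets $\Gamma$ at least three times.
3. Either $V'$ is a solid torus around which $m$ winds at least twice, or $V'$ is the exterior of a non-trivial knot.

If $K$ is obtained from $K_0$ by $d$ full twists along $C$, then $m$ winds $|d|$ times around $V'$, so (3) holds when $|d|\ge 2$. As a diagram in $S^2$, $\Gamma$ need not be reduced or prime, and $K_0$ may be trivial.

Color the faces of $\Gamma$ so that $P$ lies in a black face. Let $\Sigma_b,\Sigma_w\subset E(K_0)$ be the checkerboard surfaces. Their slopes differ by twice the number of crossings, which is positive by (2). So at least one of them is non-orientable.

### 2.2 Pieces of type $\mathcal A$

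The checkerboard surfaces meet in the crossing arcs and cut $E(K_0)$ into two balls. Since $\Gamma$ is alternating, the boundary of each ball carries a copy of $\Gamma$ with its coloring [Me]. Its edges are copies of crossing arcs, and its vertices are small rectangles on $\partial E(K_0)$.

The circle $C$ meets each ball in an unknotted arc from $P$ to $Q$. Removing $\eta(C)$ leaves two solid tori $U_+$ and $U_-$, the pieces of type $\mathcal A$. We call the annulus $U_\pm\cap\partial V$ the *tube* of $U_\pm$. Its core $m$ generates $\pi_1(U_\pm)$.

A *white region* of $\partial U_\pm$ is what remains of a white face. A *black region* is a component of the union of the tube with what remains of the black faces. Each region is a disk, or an annulus with core $m$.

A *seam* is an edge of $\Gamma$ or, when $Q$ lies in a white face, the circle where the tube meets that face. An arc in a region, with its ends on seams, is *trivial* if it cuts off a disk from the region whose remaining boundary lies in one seam.

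**Lemma 2.2.1.** *Suppose that the boundary of a disk in $U_\pm$ is the union of an arc $\omega$ in a white region and an arc $\beta$ in a black region, with their ends on seams. Then both arcs are trivial.*

*Proof.* Suppose first that $Q$ lies in a white face and that an end of $\omega$ is on the circle around $Q$. If the other end were on an edge, $\beta$ would run along the tube and through the face of $P$ to that edge. The faces of $P$ and $Q$ would then be adjacent, contrary to 2.1.1(2). So both ends are on the circle. Each arc then joins a boundary component of an annulus to itself, and is trivial.

Suppose now that both ends are on edges. If $Q$ lies in a black face and $\beta$ joins an edge of the face of $P$ to an edge of the face of $Q$, then a white face is adjacent to both. This again contradicts 2.1.1(2).

In every other case $\beta$ can be isotoped off the tube inside its region. Then $\omega\cup\beta$ is a circle in $S^2-\{P,Q\}$ meeting $\Gamma$ twice. It is null-homotopic in $U_\pm$, so it does not separate $P$ from $Q$. By 2.1.1(1), it bounds a disk which misses $P$ and $Q$ and meets $\Gamma$ in a subarc of one edge. The two halves of this disk show that the arcs are trivial. ∎

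### 2.3 Pieces of type $\mathcal B$

Let $\Sigma_0=\Sigma_b\cap V$. This is $\Sigma_b$ with one or two disks removed. Its neighborhood $N$ in $V-\operatorname{int}\eta(K)$ is an $I$-bundle, which meets $\partial V$ in a set $A$ of one or two vertical annuli with core $m$.

The piece of type $\mathcal B$ is $X=N\cup V'$. Let $F_b$ be its frontier in $E(K)$. It consists of the horizontal boundary of $N$ and the annuli $\partial V-\operatorname{int}A$.

**Lemma 2.3.1.** *The surface $F_b$ is incompressible in $X$.*

*Proof.* Let $D$ be a compressing disk meeting $A$ minimally. The annuli $A$ are incompressible in $N$, and in $V'$ by 2.1.1(3). Cutting and pasting along innermost circles and outermost inessential arcs shows that $D\cap A$ consists of spanning arcs of $A$.

Suppose there is such an arc, and let $D'$ be an outermost subdisk of $D$. If $D'\subset V'$, its boundary crosses a copy of $m$ exactly once, contrary to 2.1.1(3). If $D'\subset N$, its boundary consists of an $I$-fiber and an arc in the horizontal boundary. That arc projects to a null-homotopic loop in $\Sigma_0$. Since the horizontal boundary covers $\Sigma_0$, the arc must be closed, a contradiction.

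So $D$ misses $A$. This is also impossible, because the horizontal boundary is $\pi_1$-injective in $N$ and $m$ is non-trivial in $\pi_1(V')$. ∎

### 2.4 The Neuwirth surface

**Theorem 2.4.1.** *If conditions 2.1.1 hold, then $K$ has a Neuwirth surface.*

*Proof.* There are two cases.

*Case 1. Either $Q$ lies in a white face, or $\Sigma_b$ is non-orientable.*

We show that $F_b$ is a Neuwirth surface. It separates, so it is orientable. Its boundary is two curves parallel to $\partial\Sigma_b$, which have integral slope.

If $\Sigma_b$ is non-orientable, the horizontal boundary of $N$ is connected. Otherwise $Q$ lies in a white face, and the single annulus $\partial V-\operatorname{int}A$ joins its two components. So $F_b$ is connected.

The surface $\Sigma_b$ is not a disk. If it were, $Q$ would lie in a white face, and the black faces and the crossings would form a tree. This tree has two leaves, and one of them is a monogon not containing $P$, contrary to 2.1.1(1). Hence $\chi(F_b)=2\chi(\Sigma_0)<0$.

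By Lemma 2.3.1 it remains to exclude a compressing disk $D$ on the other side of $F_b$. That side is $U_+\cup U_-$, glued along the white regions, and it meets $F_b$ in the black regions. Take $D$ meeting the white regions minimally.

All regions are incompressible in $U_\pm$, so there are no circles of intersection. No arc of intersection is trivial. Otherwise surgery along an outermost trivial arc would give two disks with fewer intersections, one of them a compressing disk. But by Lemma 2.2.1, an arc which is outermost in $D$ is trivial. So $D$ misses the white regions. Then $\partial D$ lies in one black region and bounds a disk there, a contradiction.

*Case 2. The point $Q$ lies in a black face and $\Sigma_b$ is orientable.*

Now $\Sigma_w$ is non-orientable and lies in $V$. Let $F_w$ be the frontier of $\eta(\Sigma_w)$. It is connected and orientable, has two boundary curves of integral slope, and is incompressible in $\eta(\Sigma_w)$.

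The other side of $F_w$ is $U_+\cup Z\cup U_-$, where $Z$ is the union of $V'$ and the thickened black faces. The three parts are glued along the black regions, which are incompressible in each of them. The surface $F_w$ meets $U_\pm$ in the white faces. It meets $Z$ in rectangles $(\text{edge})\times I$, each having one side on $U_+$ and the opposite side on $U_-$.

Let $D$ be a compressing disk meeting the black regions minimally. As before there are no circles and no trivial arcs. There must be some arc, because the white faces and the rectangles are disks.

By Lemma 2.2.1, an outermost subdisk of $D$ lies in $Z$. Its boundary is an arc $\beta$ in a black region together with an arc in a rectangle. Both ends of $\beta$ are on the same $U_\pm$, hence on the same edge. Closing $\beta$ along that edge gives a circle which is null-homotopic in $Z$, and so bounds a disk in the black region. Then $\beta$ is trivial, a contradiction. Thus $F_w$ is incompressible.

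It remains to see that $F_w$ is $\partial$-incompressible. If not, it is a $\partial$-parallel annulus, so $\Sigma_w$ is a Möbius band. The graph formed by the white faces and the crossings then has Euler characteristic zero. It has no leaves, by 2.1.1(1), so it is a cycle. There are then just two black faces, and each is adjacent to every white face. This contradicts 2.1.1(2). ∎

**Remark.** The $(-2,3,7)$-pretzel knot is obtained from the closure of $\sigma_1\sigma_2^{-1}$ by two full twists. The checkerboard slopes are $\pm2$, and the twisting adds $18$. The two choices of $P$ give the familiar twice-punctured tori of slopes $16$ and $20$.

## 3. Closed 3-braids

**Theorem 3.1.** *Every non-trivial knot which is the closure of a 3-braid has a Neuwirth surface.*

*Proof.* Put $\Delta=\sigma_1\sigma_2\sigma_1$. By Murasugi's classification [Mu], a knot $K$ which is a closed 3-braid is either a torus knot or the closure of
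$$\Delta^{2d}\,\sigma_1^{a_1}\sigma_2^{-1}\cdots\sigma_1^{a_n}\sigma_2^{-1},$$
where $n\ge1$, all $a_i\ge0$, and some $a_i>0$. Torus knots satisfy the conjecture. If $d=0$ then $K$ is alternating, and the conjecture is known.

**Claim 3.2.** *If $|d|\ge2$, then $K$ has a Neuwirth surface.*

*Proof.* Let $C$ be the braid axis, and let $\Gamma$ be the closed braid diagram of the word without the factor $\Delta^{2d}$. It is alternating, and conditions 2.1.1(2) and (3) hold.

For condition (1), lift the given disk to the universal cover of $S^2-\{P,Q\}$. The angular coordinate is strictly monotone along the braid. So the part of the diagram in the disk contains no closed component, and its single arc does not cross itself. Theorem 2.4.1 now applies. ∎

**Claim 3.3.** *If $d=\pm1$, then $K$ has a Neuwirth surface.*

*Proof.* Taking the mirror image and exchanging $\sigma_1$ with $\sigma_2$, we may assume $d=1$. Recall that $\sigma_2^{-1}=\sigma_1\Delta^{-1}\sigma_1$.

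If $n=1$, the braid is conjugate to $\sigma_1^{a_1+4}\sigma_2$, and $K$ is a torus knot. If $n\ge2$, we use
$$\Delta^2\,\sigma_2^{-1}\sigma_1^{a_n}\sigma_2^{-1}=\sigma_1\sigma_2^{a_n+2}\sigma_1 .$$
It shows that $K$ is the closure of
$$(\sigma_1u\,\sigma_1)\,\sigma_2^{a_n+2},\qquad u=\sigma_1^{a_1}\sigma_2^{-1}\cdots\sigma_2^{-1}\sigma_1^{a_{n-1}} .$$

In this diagram, smooth the negative crossings in the oriented way and the positive crossings in the other way. All these smoothings have the same type, so the state is homogeneous. It is not the Seifert state.

There is a small state circle between any two consecutive letters $\sigma_1$ of $\sigma_1u\sigma_1$, and between any two consecutive letters of $\sigma_2^{a_n+2}$. Each of these two blocks has at least two such letters, so every positive crossing joins a small circle to a different circle. Every negative crossing joins a small circle of the first block to the circle containing the third strand of that block. Hence the state is adequate.

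By Ozawa's theorem ([O], see also [OR, §2.3]), the surface of an adequate homogeneous state is algebraically incompressible and $\partial$-incompressible. It is non-orientable, since the state is not the Seifert state. The frontier of its neighborhood is a Neuwirth surface. ∎

The two claims prove Theorem 3.1. ∎

## 4. Knots in genus one fibers

**4.1** Let $S$ be a once-punctured torus. Choose disjoint arcs $\alpha,\beta$ which cut $S$ into a disk. Thicken them to rectangles $R_\alpha,R_\beta$ which cover $\partial S$ and meet only at their four corners. The closure of the rest of $S$ is a square $O$.

Let $a$ and $b$ be the cores of the annuli $A_a=R_\beta\cup O$ and $A_b=R_\alpha\cup O$. Write $T_c$ for the Dehn twist along a curve $c$, and $M_\psi$ for the closed manifold with open book $(S,\psi)$.

### 4.2 Pieces of type $\mathcal C$

A piece of type $\mathcal C_a(n)$ is $S\times[0,1]$, cut along the middle level and reglued by $T_a^n$, where the twist is supported in the interior of $A_a$. It contains the two vertical walls over the frontier of $R_\alpha$. A piece of type $\mathcal C_b(n)$ is defined in the same way, using $T_b^n$ and $R_\beta$.

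**4.2.1** Let $\psi$ be a product of $2g$ powers of $T_a$ and $T_b$, taken alternately. Assume that $g\ge2$ and that every exponent has absolute value at least $2$.

Stacking the corresponding pieces cyclically gives the mapping torus of $\psi$. At each level where two pieces meet, join their walls by a copy of $O$. The resulting surface has four boundary circles, traced by the corners. They are meridians of the binding, so capping them off gives a closed surface $\hat F\subset M_\psi$.

Let $K^*$ be a curve which meets each of $\alpha,\beta$ once and lies in a level where two pieces meet. Pushed slightly off that level, it crosses $\hat F$ in two points. Put $F=\hat F-\operatorname{int}\eta(K^*)$.

**Lemma 4.2.2.** *The surface $F$ is connected, orientable and incompressible in the exterior of $K^*$, and $\chi(F)=2-2g$.*

*Proof.* The surface $\hat F$ has two sides. One of them, $X$, meets the mapping torus in a handlebody $X_0$. This consists of the $g$ solid tori over $A_a$ in the pieces of type $\mathcal C_a$, joined cyclically by the $g$ one-handles over $R_\beta$ in the pieces of type $\mathcal C_b$.

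The two arcs of $R_\beta\cap\partial S$ sweep out annuli on $\partial X_0$, with cores $\ell$ and $\ell'$. We obtain $X$ by attaching 2-handles along these annuli.

The curve $\ell$ crosses a disk $R_\beta$ once. So attaching the first 2-handle gives a handlebody $H$ of genus $g$. The cores $x_1,\dots,x_g$ of the solid tori, based along $\ell$, form a basis of $\pi_1(H)$.

The strips over $\beta$ carry $\ell'$ to $\ell$, except at the regluing levels. At such a level, $\beta$ and $T_a^n(\beta)$ differ by $n$ turns around the core. Therefore $\ell'$ represents
$$x_1^{\pm n_1}x_2^{\pm n_2}\cdots x_g^{\pm n_g},$$
where the $n_i$ are the exponents of $T_a$ in $\psi$.

Since all $|n_i|\ge2$, the Whitehead graph of this word contains a cycle through all its vertices. So it is connected and has no cut vertex. By Whitehead's lemma [S], the word lies in no proper free factor. Thus no essential disk of $H$ misses $\ell'$, and $\partial H-\operatorname{int}\eta(\ell')$ is incompressible in $H$. This surface is connected, because the word is non-zero in homology.

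Before it is pushed, $K^*$ consists of an arc across $R_\beta$, an arc across $R_\alpha$, and two arcs in $O\subset\hat F$. Sliding its ends along the last two arcs, we see that $K^*\cap X$ is properly isotopic in $X$ to the arc across $R_\beta$. That arc is parallel in $R_\beta$ to either component of $R_\beta\cap\partial S$. So it is isotopic to the cocore of the 2-handle attached along $\ell'$.

It follows that $(X-\operatorname{int}\eta(K^*),F)$ is homeomorphic to $(H,\partial H-\operatorname{int}\eta(\ell'))$. The same argument, with $a,\beta$ replaced by $b,\alpha$, applies to the other side of $\hat F$. ∎

### 4.3 The Neuwirth surface

**4.3.1** Up to mirror image, the trefoil and the figure-eight knot have monodromy $\varphi=T_bT_a^k$, with $k=1$ and $k=-1$ respectively. Orient $a$ and $b$ so that $T_a(b)=b+a$ and $T_b(a)=a-b$ in homology. A non-separating curve of class $xa+yb$ in a fiber has *slope* $s=x/y$.

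A homeomorphism of $S$ which conjugates $\varphi$ to $\varphi^{\pm1}$ induces a fiber-preserving homeomorphism of the exterior of the binding, and this extends to $S^3$. We use these symmetries to normalize $s$.

- If $k=1$, then $\varphi(s)=-(s+1)/s$, and every orbit meets $[0,\infty]$. The map $s\mapsto1/s$ conjugates $\varphi$ to $\varphi^{-1}$. So we may assume $s\in[1,\infty]$.
- If $k=-1$, then $\varphi(s)=(s-1)/(2-s)$, and every rational orbit meets $[0,1]$ or $[2,\infty]$. The maps $s\mapsto-1/s$ and $s\mapsto(2s-3)/(s-2)$ conjugate $\varphi$ to $\varphi^{-1}$. The first takes $[0,1]$ to $\varphi([2,\infty])$, and the second exchanges $[2,3]$ with $[3,\infty]$. So we may assume $s\in[3,\infty]$.

Put $e=2-k$. In both cases we may assume $s\in[e,\infty]$. We write $[e_0;e_1,\dots,e_r]$ for the continued fraction $e_0+1/(e_1+1/(\cdots+1/e_r))$, with integer entries of either sign.

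**Theorem 4.3.2.** *Let $K$ be the knot of rational slope $s\ge e$. Suppose that the denominator of $s$ is at least $3$, and that $s$ is not of the form $[e;j,n,-2]$ with $j,n\ge1$. Then $K$ has a Neuwirth surface.*

*Proof.* Call an expansion $s=[e_0;e_1,\dots,e_r]$ *admissible* if $r\ge1$, $e_0\ge e+1$, $|e_i|\ge2$ for all $i$, and $|e_r|\ge3$.

**Claim 4.3.3.** *If $s$ has an admissible expansion, then $K$ has a Neuwirth surface.*

*Proof.* Put $m_i=(-1)^ie_i$ and $w=T_a^{m_0}T_b^{m_1}T_a^{m_2}\cdots T_z^{m_r}$, where $z$ is $a$ or $b$. Let $c$ be the other of these two curves. Then $K=w(c)$.

The manifold with monodromy $T_K^{-1}\varphi$ is obtained by an integral surgery on $K$, and the dual knot $K^*$ is the same curve in a page. Conjugate by $(wT_z)^{-1}$. The dual knot becomes $T_z^{-1}(c)$, which meets each of $\alpha,\beta$ once. The monodromy becomes
$$\psi=T_z^{-1}T_c^{-1}\,w^{-1}\,T_bT_a^k\,w\,T_z .$$

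Let $\Delta=T_aT_bT_a=T_bT_aT_b$. Then $T_z^{-1}T_c^{-1}=\Delta^{-1}T_z$ and $T_b=T_a^{-1}\Delta T_a^{-1}$. Hence
$$\psi=\Delta^{-1}\bigl(T_z\,w^{-1}T_a^{-1}\bigr)\Delta\cdot\bigl(T_a^{k-1}\,w\,T_z\bigr).$$

Conjugation by $\Delta$ exchanges $T_a$ and $T_b$. So $\psi$ is a product of $2r+2$ powers of $T_a$ and $T_b$, taken alternately, with exponents
$$1-m_r,\ -m_{r-1},\dots,-m_1,\ -m_0-1,\qquad m_0+k-1,\ m_1,\dots,m_{r-1},\ m_r+1 .$$
By admissibility, all of these have absolute value at least $2$.

Lemma 4.2.2 now gives a connected, orientable, incompressible surface in $E(K)$ of Euler characteristic $-2r$. Its boundary is two meridians of $K^*$, and these have integral slope for $K$. ∎

**Claim 4.3.4.** *The slope $s$ has an admissible expansion.*

*Proof.* Every rational number greater than $1$ has a unique expansion
$$\langle f_0,\dots,f_r\rangle=f_0-1/(f_1-1/(\cdots-1/f_r)),\qquad f_i\ge2,$$
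and this equals $[f_0;-f_1,f_2,\dots]$. For $q/p$ the last entry is $\lceil q/p'\rceil$, where $0<p'<q$ and $pp'\equiv1\pmod q$. If $q\ge3$, one of $p'$ and $q-p'$ is less than $q/2$. So one of $q/p$ and $q/(q-p)$ has last entry at least $3$. This gives:

$(*)$ A rational number $t$ with denominator at least $3$ has an expansion which begins with $\lfloor t\rfloor$ or $\lceil t\rceil$, whose other entries have absolute value at least $2$, and whose last entry has absolute value at least $3$.

If $s>e+1$, apply $(*)$ to $s$. Otherwise $s=\langle e+1,f_1,\dots,f_r\rangle$. If $f_r\ge3$, this expansion is admissible.

If $f_i\ge3$ for some $1\le i\le r-2$, then $\langle f_i,\dots,f_r\rangle$ is greater than $2$ and has denominator at least $3$. Replacing this tail by the expansion given by $(*)$ makes the whole expansion admissible.

In the remaining case $s=\langle e+1,2,\dots,2,f_{r-1},2\rangle$, where $r\ge2$ because the denominator is at least $3$. Then
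$$\frac1{s-e}=r-1+\frac1{f_{r-1}-3/2},$$
so $s=[e;r-1,f_{r-1}-1,-2]$. This was excluded. ∎

The two claims prove Theorem 4.3.2. ∎

**Corollary 4.3.5.** *There is a constant $v$ such that every hyperbolic Berge knot of volume greater than $v$ has a Neuwirth surface.*

*Proof.* Baker [B1] showed that the Berge knots which lie in a fiber of the trefoil or the figure-eight knot have unbounded volume. He also showed that the exteriors of all the other Berge knots are Dehn fillings of the exterior of the minimally twisted five chain link.

A slope not covered by Theorem 4.3.2 is $\infty$ or has an expansion with at most four entries. The corresponding knot is $w(c)$, where $w$ has at most four factors. Each factor is realized by surgery on two copies of $a$ or $b$, one in a fiber above $c$ and one in a fiber below it. So the exteriors of these knots are Dehn fillings of finitely many link exteriors.

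Simplicial volume does not increase under Dehn filling [T], and the corollary follows. ∎
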